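# A short proof of the Chen–Xi adèle recollement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a tame hereditary algebra over any field and $R_{\mathcal U}$ its universal localization at any set of simple regular modules. Chen and Xi proved that the derived category of $B=\operatorname{End}_R(R_{\mathcal U}\oplus R_{\mathcal U}/R)$ is a recollement of the derived categories of $R$ and of an adèle ring. We give a short proof from the classical structure of regular modules. The adèle term is read off from one idempotent of $B$. No general theorem on infinitely generated tilting modules is needed.

## 1. Introduction

Modules are right modules, and maps are written on the left. The left-module statement of [CX] follows by passing to opposite rings. We write $\mathscr D(R)$ for the unbounded derived category. The smallest triangulated subcategory containing given objects and closed under summands is denoted by $\operatorname{thick}(\dots)$.

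Let $R$ be an indecomposable finite-dimensional tame hereditary algebra over an arbitrary field $k$. Let $\mathcal U$ be any set of pairwise non-isomorphic simple regular modules, and let $\mathcal C_i$ $(i\in I)$ be the cliques contained in $\mathcal U$. Choose $V_i\in\mathcal C_i$.

The endomorphism ring $O_i$ of the Prüfer module $V_i[\infty]$ is a complete, possibly noncommutative, discrete valuation ring [R, §4.4]. Let $Q_i$ be its division ring of fractions, and put
$$\mathbb A_{\mathcal U}=\Big\{(a_i)\in\prod_{i\in I}Q_i \;:\; a_i\in O_i\text{ for almost all }i\Big\}.$$

**Theorem 1** (Chen–Xi [CX, Theorem 1.1]). *Let $T=R_{\mathcal U}\oplus R_{\mathcal U}/R$ and $B=\operatorname{End}_R(T)$. There is a recollement, in the sense of [BBD], with middle row*
$$\mathscr D(\mathbb A_{\mathcal U})\xrightarrow{\ i_*\ }\mathscr D(B)\xrightarrow{\ j^*\ }\mathscr D(R).$$
*If $k$ is algebraically closed, then*
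$$\mathbb A_{\mathcal U}\cong\big\{(a_i)\in k((x))^I : a_i\in k[[x]]\text{ for almost all }i\big\}.$$

### Earlier work

For a good tilting module $T$, the work of Bazzoni [B] and Bazzoni–Mantese–Tonolo [BMT] gives a recollement whose left term is the kernel of $-\otimes_B^{\mathbf L}T$. The difficulty is to identify this kernel. The proof in [CX] does so in four stages. (All comparisons and numbering refer to the arXiv version.)

1. The general theory of [CX1] identifies the kernel with the derived category of a universal localization of $\operatorname{End}_R(R_{\mathcal U}/R)$.
2. Crawley-Boevey's results [CB] and iterated universal localization reduce the problem to the case where $\mathcal U$ is a union of cliques.
3. The structure of $R_{\mathcal U}/R$ is imported from [AS2], and the endomorphism ring of the sum of the Prüfer modules in a tube is computed as a matrix order.
4. The maps to be inverted are put in normal form, and the localization is computed up to Morita equivalence.

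Other general descriptions of the kernel use dg categories or dg algebras [Y, BP], or exact categories [CX2, PX]. These leave the identification with the adèle ring still to be done. I know of no earlier proof of Theorem 1 that avoids computing the universal localization in stage 1.

### What is new

The theorem is Chen and Xi's; the contribution here is the proof. Its new ingredient is the identification of the kernel in Proposition 2.

Let $e\in B$ project onto the summand $N=\bigoplus_iV_i[\infty]$ of $T$, so that $eBe=\prod_iO_i$. Modulo finite-dimensional modules, $N$ generates $T$ and the prime elements of the $O_i$ become invertible. It follows almost formally that $Y\mapsto Ye$ identifies the kernel with $\mathscr D(\mathbb A_{\mathcal U})$.

This removes stages 1, 2 and 4, and the matrix computation in stage 3. It treats all $\mathcal U$ at once and gives an explicit formula for $i_*$. The two facts we need about $R_{\mathcal U}/R$ are proved directly in Lemmas 3 and 4. The only outside inputs are the basic formalism of derived categories and the classical facts (F1)–(F4) in Section 3.

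## 2. A recollement criterion

In this section $R$ is any ring.

**Proposition 2.** *Let $R\subseteq L$ be rings. Put $K=L/R$, $T=L\oplus K$ and $B=\operatorname{End}_R(T)$, and assume $\operatorname{Ext}^n_R(T,T)=0$ for $n>0$.*

*Let $N$ be a direct summand of $T$ and $O=\operatorname{End}_R(N)$. Let $A\supseteq O$ be a ring and $\Sigma\subseteq O$ a set of units of $A$. Assume that $A$ is the directed union of the sets $Os^{-1}$, and also of the sets $s^{-1}O$, for $s\in\Sigma$. Suppose that*

* *(a) the cone of each $s\colon N\to N$ in $\Sigma$ lies in $\operatorname{thick}(R)$;*
* *(b) each element of $N$ is killed by some $s\in\Sigma$;*
* *(c) $T\in\operatorname{thick}(R,N)$.*

*Then there is a recollement $\mathscr D(A)\xrightarrow{i_*}\mathscr D(B)\xrightarrow{j^*}\mathscr D(R)$ with*
$$i_*=-\otimes^{\mathbf L}_O\operatorname{Hom}_R(T,N),\qquad j^*=-\otimes_B^{\mathbf L}T.$$

A model case is $\mathbb Z\subset\mathbb Q$, with $N=\mathbb Q/\mathbb Z$, $O=\widehat{\mathbb Z}$, $\Sigma$ the positive integers and $A$ the finite adèles.

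*Proof.* **Step 1: the recollement with left term $\mathscr Y=\operatorname{Ker}j^*$.** This step is known [B, BMT], and we include the argument.

Apply $\operatorname{Hom}_R(-,T)$ to the sequence of $R$-bimodules $0\to R\to L\to K\to0$. Since $\operatorname{Ext}^1_R(K,T)=0$, the complex of $B$-$R$-bimodules
$$C=[\operatorname{Hom}_R(K,T)\to\operatorname{Hom}_R(L,T)]$$
is a resolution of $T$. Its terms are finitely generated projective over $B$. Hence
$$j^*\cong-\otimes_BC\cong\mathbf R\!\operatorname{Hom}_B(C^\vee,-),\qquad C^\vee=\operatorname{Hom}_{B^{\rm op}}(C,B).$$
So $j^*$ has the left adjoint $j_!=-\otimes_R^{\mathbf L}C^\vee$, as well as the right adjoint $j_*=\mathbf R\!\operatorname{Hom}_R(T,-)$.

Let $J$ be a homotopically injective complex of $R$-modules. As $K$ and $L$ are summands of $T$, composition gives an isomorphism
$$\operatorname{Hom}_R(T,J)\otimes_BC\cong\operatorname{cone}\big(\operatorname{Hom}_R(K,J)\to\operatorname{Hom}_R(L,J)\big).$$
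The counit $j^*j_*J\to J$ is the restriction map from this cone to $\operatorname{Hom}_R(R,J)=J$. It is a quasi-isomorphism because $\operatorname{Hom}_R(-,J)$ preserves acyclic complexes. Thus $j_*$ is fully faithful.

In an adjoint triple, one outer functor is fully faithful if and only if the other is. Such a triple gives a recollement with left term $\operatorname{Ker}j^*$. The two adjoints of the inclusion of the kernel are obtained by completing $j_!j^*Y\to Y$ and $Y\to j_*j^*Y$ to triangles; see [N, Chapter 9].

It remains to prove $\mathscr Y\simeq\mathscr D(A)$.

**Step 2: $\mathscr D(A)$ as a subcategory of $\mathscr D(O)$.** As a directed union of free modules, $A$ is flat over $O$ on both sides. For a right $O$-module $M$, the natural map $M\to M\otimes_OOs^{-1}\cong M$ is multiplication by $s$. So $M\to M\otimes_OA$ is bijective whenever all $s\in\Sigma$ act bijectively on $M$. This holds in particular for $A$-modules.

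Consequently the exact functors of restriction and $-\otimes_OA$ identify $\mathscr D(A)$ with
$$\mathscr X=\{M\in\mathscr D(O):\text{each }s\in\Sigma\text{ acts bijectively on }H^*(M)\}.$$

Choose an idempotent $e\in B$ with $eT=N$. Then $eBe=O$ and $eB=\operatorname{Hom}_R(T,N)$. We have an adjoint pair
$$\Phi=-\otimes_O^{\mathbf L}eB\colon\mathscr D(O)\to\mathscr D(B),\qquad \Psi=(-)e\colon\mathscr D(B)\to\mathscr D(O).$$
Its unit is invertible, since $eBe=O$. We show that it restricts to an equivalence $\mathscr X\simeq\mathscr Y$.

**Step 3: $\Phi(\mathscr X)\subseteq\mathscr Y$.** If $v\in N$ and $sv=0$, then $a\otimes v=as^{-1}\otimes sv=0$ in $A\otimes_ON$. So (b) gives $A\otimes_ON=0$. For a complex $M$ of $A$-modules, flatness now yields
$$j^*\Phi M\cong M\otimes^{\mathbf L}_ON\cong M\otimes_A^{\mathbf L}(A\otimes_ON)=0.$$

**Step 4: $\Psi(\mathscr Y)\subseteq\mathscr X$, and $\Psi$ kills no nonzero object of $\mathscr Y$.** Fix $Y\in\mathscr Y$ and consider the contravariant triangle functor
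$$G=Y\otimes_B^{\mathbf L}\mathbf R\!\operatorname{Hom}_R(-,T)\colon\ \mathscr D(R)\to\mathscr D(\mathbb Z).$$
Because $T$ has no self-extensions,
$$G(R)=j^*Y=0,\qquad G(N)=Y\otimes_BBe=Ye,\qquad G(T)=Y.$$
For $s\in O$, the map $G(s)$ is right multiplication by $s$ on $Ye$.

The functor $G$ vanishes on $\operatorname{thick}(R)$. By (a) it inverts every $s\in\Sigma$, so $Ye\in\mathscr X$. If moreover $Ye=0$, then $G$ vanishes on $\operatorname{thick}(R,N)$, and (c) gives $Y=G(T)=0$.

**Conclusion.** Let $Y\in\mathscr Y$. By Steps 3 and 4, the cone of the counit $\Phi\Psi Y\to Y$ lies in $\mathscr Y$. It is killed by $\Psi$, because the unit is invertible. By Step 4 it is zero. Hence $\Phi\colon\mathscr X\to\mathscr Y$ is an equivalence. ∎

## 3. The module $R_{\mathcal U}/R$

From now on $R$ is tame hereditary, as in Section 1. Hom, End and Ext are taken over $R$, and $\dim$ means $\dim_k$. Preprojective, regular and preinjective modules are finite-dimensional by convention.

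We use the following classical facts, valid over any field. See [DR] and [R, §4], and also [AHK] for a recent account of the infinite-dimensional theory.

**(F1)** Every finite-dimensional module is a direct sum of a preprojective, a regular and a preinjective module. There are no nonzero maps from preinjective to regular modules, or from regular modules to $R$. Regular modules are closed under kernels, cokernels and extensions.

**(F2)** The Auslander–Reiten translate $\tau$ permutes the simple regular modules. Its orbits are the cliques. There are infinitely many simple regular modules, and all but finitely many are *homogeneous*, meaning $\tau U\cong U$. A homogeneous $U$ is sincere. Hence every nonzero preprojective module has a nonzero map to $U$.

**(F3)** For finite-dimensional $U$ there is an isomorphism
$$\operatorname{Hom}(X,\tau U)\cong\operatorname{Hom}_k(\operatorname{Ext}^1(U,X),k),$$
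natural in the arbitrary module $X$. This is the Auslander–Reiten formula.

**(F4)** For $V$ simple regular, the regular submodules of the Prüfer module $V[\infty]$ form a chain
$$0=V[0]\subset V=V[1]\subset V[2]\subset\cdots$$
with union $V[\infty]$. Moreover $V[n+1]/V[n]\cong\tau^{-n}V$ and $V[\infty]/V[n]\cong(\tau^{-n}V)[\infty]$. The ring $\operatorname{End}(V[\infty])$ is a complete discrete valuation ring.

We also recall universal localization [S]. Choose a resolution $0\to P_1\xrightarrow{f_U}P_0\to U\to0$ by finitely generated projectives for each $U\in\mathcal U$. Then $\lambda\colon R\to R_{\mathcal U}$ is universal among ring maps $R\to\Lambda$ making all $f_U\otimes_R\Lambda$ invertible. In particular, $\lambda$ is a ring epimorphism. Restriction identifies the $R_{\mathcal U}$-modules with the full subcategory
$$\mathcal U^\perp=\{X:\operatorname{Hom}(U,X)=0=\operatorname{Ext}^1(U,X)\text{ for all }U\in\mathcal U\}.$$
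Indeed, let $\Lambda=\operatorname{End}_k(X)^{\rm op}$. The $\Lambda$-dual of $f_U\otimes_R\Lambda$ is $\operatorname{Hom}_k(X,\operatorname{Hom}(f_U,X))$. So the action $R\to\Lambda$ factors through $\lambda$ exactly when $X\in\mathcal U^\perp$.

It follows that $\lambda$ is the *reflection* of $R$ in $\mathcal U^\perp$: its target lies in $\mathcal U^\perp$, and every module map from $R$ to an object of $\mathcal U^\perp$ factors uniquely through it.

For $V$ simple regular, put
$$\delta_V=\dim_{\operatorname{End}(V)}\operatorname{Ext}^1(V,R)=\frac{\dim\tau V}{\dim\operatorname{End}(V)}\ge1,$$
where the second equality is (F3) with $X=R$. For $V\in\mathcal U$, let $n_V$ be the least $n\ge1$ with $\tau^{-n}V\notin\mathcal U$. Put $n_V=\infty$ if there is no such $n$, that is, if $\mathcal U$ contains the clique of $V$.

The next lemma is essentially known [AS1, AS2]. We prove it with one universal extension, in the manner of Bongartz and of Geigle–Lenzing [GL].

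**Lemma 3.** *The map $\lambda$ is injective, $\operatorname{Ext}^1(T,T)=0$, and*
$$R_{\mathcal U}/R\cong\bigoplus_{V\in\mathcal U}V[n_V]^{\delta_V}.$$

*Proof.* Let $K$ denote the direct sum on the right. Each $V[n_V]$ is the union of a chain with factors in $\mathcal U$. Therefore, for $j=0$ or $j=1$ and any module $X$,
$$\operatorname{Ext}^j(U,X)=0\text{ for all }U\in\mathcal U\quad\Longrightarrow\quad\operatorname{Ext}^j(K,X)=0.\tag{1}$$
For $j=1$ this is Eklof's argument: extend a splitting step by step along the chain.

Let $U\in\mathcal U$. By (F1) and (F4), every map $U\to V[n_V]$ has image in $V$. Hence $\operatorname{Hom}(U,K)=\operatorname{End}(U)^{\delta_U}$.

Likewise, every map $V[n]\to\tau U$ kills $V[n-1]$. So $\operatorname{Hom}(V[\infty],\tau U)=0$. If $n=n_V$ is finite, then also $\operatorname{Hom}(V[n],\tau U)=0$, since $\tau^{-n}V\notin\mathcal U$ implies $\tau^{-(n-1)}V\not\cong\tau U$. Thus $\operatorname{Hom}(K,\tau U)=0$, and (F3) gives $\operatorname{Ext}^1(U,K)=0$.

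Choose an $\operatorname{End}(V)$-basis of $\operatorname{Ext}^1(V,R)$ for every $V\in\mathcal U$. Together these bases form an element of $\operatorname{Ext}^1(\bigoplus_V V^{\delta_V},R)$. As $R$ is hereditary, this element is the restriction of the class of an extension
$$0\to R\to L\to K\to0.$$
For $U\in\mathcal U$, the connecting map $\operatorname{Hom}(U,K)\to\operatorname{Ext}^1(U,R)$ is bijective by construction. Since $\operatorname{Hom}(U,R)=0=\operatorname{Ext}^1(U,K)$, the long exact sequence shows $L\in\mathcal U^\perp$.

By (1), the map $\operatorname{Hom}(L,X)\to\operatorname{Hom}(R,X)$ is bijective for every $X\in\mathcal U^\perp$. So $R\to L$ is a reflection in $\mathcal U^\perp$, and it is isomorphic to $\lambda$. This gives the injectivity and the decomposition.

Finally, $T\cong L\oplus K$ satisfies $\operatorname{Ext}^1(U,T)=0$ for all $U\in\mathcal U$. By (1), $\operatorname{Ext}^1(K,T)=0$. Since $R$ is projective, $\operatorname{Ext}^1(L,T)=0$ as well. ∎

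We also need the multiplicities $\delta_V$ to be bounded. In [CX, Lemma 3.9] this is deduced from a bound on the dimensions of the simple regular modules. That bound holds for algebraically closed $k$, and in that case the next proof can be skipped. It fails in general: the Kronecker algebra over $\mathbb Q$ has a simple regular module of dimension $2\deg q$ for every irreducible polynomial $q$.

The bound on $\delta_V$ is nevertheless true. It can be deduced from the theory of hereditary orders in [CB]. Here is a direct proof by an eigenvalue argument.

**Lemma 4.** *The numbers $\delta_V$, for $V$ simple regular, are bounded.*

*Proof.* Fix a homogeneous simple regular module $U$, and put $\delta=\delta_U=\dim_{\operatorname{End}(U)}U$. An $\operatorname{End}(U)$-basis of $\operatorname{Ext}^1(U,R)$ gives an extension
$$0\to R\xrightarrow{b}P\xrightarrow{\pi}U^\delta\to0$$
whose connecting map onto $\operatorname{Ext}^1(U,R)$ is surjective. So $\operatorname{Ext}^1(U,\pi)$ is bijective. By (F3), every map $P\to U$ factors through $\pi$.

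Choose $a\colon R\to P$ so that the components of $\pi a(1)$ form an $\operatorname{End}(U)$-basis of $U$. Then
$$fb=0\quad\text{and}\quad fa\ne0\qquad\text{for every nonzero }f\colon P\to U.\tag{2}$$

By (F2), it suffices to prove $\delta_V\le\dim P$ for homogeneous $V\not\cong U$. For such $V$ we have $\operatorname{Hom}(U,V)=0=\operatorname{Ext}^1(U,V)$. So $f\mapsto fb$ is a bijection from $\operatorname{Hom}(P,V)$ to $\operatorname{Hom}(R,V)\neq0$.

Define a $k$-linear operator $\theta$ on $\operatorname{Hom}(P,V)$ by $\theta(f)b=fa$. A minimal nonzero $\theta$-invariant subspace gives a field $F=k[x]/(q)$ and a $k$-linear embedding $\varphi\colon F\to\operatorname{Hom}(P,V)$ with $\varphi(xc)=\theta(\varphi(c))$. Put
$$X=\operatorname{Coker}\big(a\otimes1-b\otimes x\colon\ R\otimes_kF\to P\otimes_kF\big).$$
For any $R$-module $W$, the maps $X\to W$ correspond to the $k$-linear maps $\psi\colon F\to\operatorname{Hom}(P,W)$ satisfying
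$$\psi(c)a=\psi(xc)b\qquad(c\in F).$$
The map $\varphi$ shows that $\operatorname{Hom}(X,V)\ne0$, and (2) shows that $\operatorname{Hom}(X,U)=0$. By (F2), $X$ has no nonzero preprojective summand.

Let $h\colon X\to V^m$ have as its components an $\operatorname{End}(V)$-basis of $\operatorname{Hom}(X,V)$. By (F1), the image of $h$ is regular, hence a direct summand of $V^m$. Linear independence of the components then forces $h$ to be surjective.

Since $F$ acts on $X$, the space $\operatorname{Hom}(X,V)$ is a nonzero $F$-vector space. So $\dim F\le m\dim\operatorname{End}(V)$, and
$$m\dim V\le\dim X\le\dim P\cdot\dim F\le m\dim P\cdot\dim\operatorname{End}(V).$$
As $\tau V\cong V$, this says $\delta_V\le\dim P$. ∎

## 4. Proof of Theorem 1

We apply Proposition 2 with
$$L=R_{\mathcal U},\qquad N=\bigoplus_{i\in I}V_i[\infty],\qquad A=\mathbb A_{\mathcal U}.$$
By Lemma 3 and heredity, $\operatorname{Ext}^n(T,T)=0$ for $n>0$. Also, $N$ is a summand of $T$, because $n_{V_i}=\infty$ and $\delta_{V_i}\geq1$.

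By (F1) and (F4), a nonzero map $V_i[n]\to V_j[\infty]$ would make $V_j$ a regular composition factor of $V_i[n]$. This is impossible for $i\ne j$. Hence $O=\operatorname{End}(N)=\prod_iO_i$.

Let $p_i$ be a prime element of $O_i$. As is done in [CX, Lemma 3.9] for homogeneous tubes, put
$$\Sigma=\{(p_i^{r_i})_{i\in I}: r_i\ge0,\text{ and }r_i=0\text{ for almost all }i\}.$$
Each $Q_i$ is the union of the sets $O_ip_i^{-r}=p_i^{-r}O_i$. So $\mathbb A_{\mathcal U}$ is the directed union of the sets $Os^{-1}=s^{-1}O$ for $s\in\Sigma$.

It remains to check (a), (b) and (c). Since $R$ is hereditary, $\operatorname{thick}(R)$ contains every finite-dimensional module.

**Conditions (a) and (b).** The restriction of $p_i$ to any $V_i[n]$ has regular kernel and regular image. Since $p_i\neq0$, it follows from (F4) that $\operatorname{Ker}p_i=V_i[m]$ for some finite $m$, and that $p_i(V_i[n])=V_i[n-m]$ for $n\ge m$. Thus $p_i$ is surjective. It is not invertible, so $m\ge1$ and $p_i^n$ kills $V_i[n]$.

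Every $s\in\Sigma$ is therefore surjective with finite-dimensional kernel, which gives (a). An element of $N$ has finitely many nonzero components, each killed by a power of the corresponding $p_i$. This gives (b).

**Condition (c).** By the sequence $0\to R\to R_{\mathcal U}\to R_{\mathcal U}/R\to0$, it suffices to show that
$$\bigoplus_{V\in\mathcal U}V[n_V]^{\delta_V}\in\operatorname{thick}(R,N).$$
Each homogeneous $V\in\mathcal U$ is one of the $V_i$. By Lemma 4, the part of the sum indexed by these $V$ is a direct summand of $N^d$ for some finite $d$.

Only finitely many summands $V[n_V]$ remain. Each is either finite-dimensional or of the form
$$(\tau^{-n}V_i)[\infty]\cong V_i[\infty]/V_i[n].$$
In both cases it lies in $\operatorname{thick}(R,N)$. This proves (c), and Proposition 2 gives the recollement.

**The algebraically closed case.** Now $\operatorname{End}(V_i)=k$. Restriction to $V_i$ is a $k$-algebra map $O_i\to k$, so $O_i=k\oplus p_iO_i$. By completeness, each element of $O_i$ has a unique expansion $\sum_{n\ge0}c_np_i^n$ with $c_n\in k$. Since $k$ is central, $x\mapsto p_i$ defines a ring isomorphism $k[[x]]\cong O_i$. It extends to $k((x))\cong Q_i$, which gives the stated form of $\mathbb A_{\mathcal U}$. ∎

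The proof includes the case $I=\varnothing$. Then $N=0$ and $\mathbb A_{\mathcal U}=0$, and $j^*$ is an equivalence.
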